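\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\0}{\emptyset}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\bar\delta}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\hull}{hull}

\title{Local obstructions for the $H$-space of a random graph}
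\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $H$-space of a graph $G$ is the subspace of $\F_2^{E(G)}$ spanned by the copies of $H$. Dubroff and Kahn showed that, for strictly $2$-balanced $H$, the $H$-space of $G_{n,p}$ is likely to be as large as parity allows once the copies cover the edges. We find the exact criterion for every fixed $H$, and prove it for the whole random graph process: w.h.p., at each step at which the graph is connected, the $H$-space is as large as parity allows if and only if this is true of its projection to every star. For $2$-balanced $H$ containing a cycle, covering the edges is enough. We also give a negative answer to a question of Dubroff and Kahn, who had proposed a different criterion.
\end{abstract}

\maketitle

\section{Introduction}

The main result of this paper is Theorem~\ref{main}. We begin with the definitions and earlier work.

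Fix a graph $H$ with at least one edge. We identify subgraphs of a graph $G$ with their edge sets and with vectors in $\F_2^{E(G)}$. The \emph{$H$-space} $\cC_H(G)$ is the span of the copies of $H$ in $G$. It is subject to two parity restrictions. If $H$ is \emph{Eulerian} (has all degrees even) then so is each member of $\cC_H(G)$, and if $H$ has an even number of edges then so does each member. Write $\cW_H(G)$ for the space of subgraphs of $G$ obeying whichever of these restrictions apply. Baron and Kahn \cite{BK} showed that $\cC_H(K_n)=\cW_H(K_n)$ for large $n$, and asked when $G_{n,p}$ is likely to belong to
\[
\cT_H=\{G:\cC_H(G)=\cW_H(G)\}.
\]

It is convenient to dualize. Let $\cZ(G)=\cC_H^\perp(G)$, the space of edge sets meeting every copy of $H$ evenly. We call the members of $\cW_H^\perp(G)$ \emph{trivial}. They are generated by the cuts, if $H$ is Eulerian, and by $G$ itself, if $e_H$ is even. An \emph{obstruction} is a nontrivial member of $\cZ(G)$, so $G\in\cT_H$ exactly when there is no obstruction.

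The simplest candidates are a single edge and a full star $\nabla(x)$ (the set of edges at $x$). These lead to the class $\cQ_H$ of graphs whose edges all lie in copies of $H$, and the class $\cR_H$ of graphs in which, unless $H$ is Eulerian, every vertex has odd degree in some copy of $H$.

Put $d_2(K)=(e_K-1)/(v_K-2)$ when $v_K\ge3$. Recall that $H$ is \emph{$2$-balanced} if no subgraph has larger $d_2$ than $H$, and \emph{strictly} so if every proper subgraph has smaller $d_2$. The following was proved for triangles by DeMarco, Hamm and Kahn \cite{DHK}, for odd cycles in \cite{BK}, and in general by Dubroff and Kahn \cite[Theorem 1.4]{DK}.

\begin{thm}\label{TDK}
If $H$ is strictly $2$-balanced, then $\max_p\pr(G_{n,p}\in\cQ_H\sm\cT_H)\to0$.
\end{thm}

Dubroff and Kahn conjectured a version of this for the random graph process \cite[Conjecture 1.5]{DK}. They also observed that $\cQ_H$ and $\cR_H$ do not suffice for general $H$. With $\cS_H$ the class of graphs in which no two edges lie in exactly the same copies of $H$, they asked the following \cite[Question 1.8]{DK}.

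\begin{question}\label{QDK}
Does $\max_p\pr(G_{n,p}\in(\cQ_H\cap\cR_H\cap\cS_H)\sm\cT_H)\to0$ for every $H$?
\end{question}

We show that the right condition is
\[
\cL_H=\{G:\text{no obstruction is contained in a star}\}.
\]
Equivalently, $\cC_H(G)$ and $\cW_H(G)$ have the same projection to each $\nabla(x)$. Clearly $\cT_H\sub\cL_H$. We run the random graph process in continuous time: the pairs $e$ from $V=[n]$ get independent uniform labels $\lambda_e\in[0,1]$, and $G_t=\{e:\lambda_e\le t\}$.

\begin{thm}\label{main}
For every fixed $H$, w.h.p.\ the following holds for all $t$ such that $G_t$ is connected:
\[
G_t\in\cT_H\iff G_t\in\cL_H .
\]
\end{thm}

There is no balance assumption here, and the conclusion is exact to a single edge of the process. For balanced graphs the criterion simplifies.

\begin{thm}\label{bal}
If $H$ is $2$-balanced and contains a cycle, then w.h.p.\ $\{t:G_t\in\cQ_H\}\sub\{t:G_t\in\cT_H\}$.
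\end{thm}

Forests aside, this contains Theorem~\ref{TDK} and its conjectured process version. For general $H$, on the other hand, one has to allow arbitrarily large parts of stars.

\begin{thm}\label{ex}
For every $k$ there are $H$ and $p=p(n)$ such that w.h.p.\ $G_{n,p}\in(\cQ_H\cap\cR_H)\sm\cT_H$ and every nonempty member of $\cZ(G_{n,p})$ has at least $k$ edges.
\end{thm}

Taking $k=3$ answers Question~\ref{QDK} in the negative.

\medskip\noindent\emph{Methods.}
The proof of Theorem~\ref{TDK} starts from a container theorem that needs $p\ge Cn^{-1/m_2(H)}$, where $m_2(H)=\max_{K\sub H}d_2(K)$. For general $H$ the relevant $p$ can be smaller than this by a power of $n$. We instead compare expected dimensions in the real graph and in a virtual one whose vertices share random neighborhoods in pairs. The comparison is a linear analogue of the tensorization of the ``less noisy'' order on channels; see \cite[Section 6]{PW}.

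The plan of first controlling almost all pairs and then repairing the rest follows {\L}uczak and Peled \cite{LP}, who built on Hoffman, Kahle and Paquette \cite{HKP}; see Mehta \cite{Mehta} for recent related work on clique complexes. Closures and grounded extensions come from Shelah and Spencer \cite{SS,Spencer}. The use of many disjoint copies on an edge, and the principle that edges with few such copies are far apart, appear in \cite{BK,DK}.

\medskip\noindent\textbf{\emph{Outline.}}
Section~\ref{Smain} states the four main lemmas. Sections~\ref{Stools} and~\ref{Sext} collect tools and extension counts, and Sections~\ref{Sprep}--\ref{Sweak} prove the lemmas. Theorems~\ref{main} and~\ref{bal} are derived in Section~\ref{Sproof}. Section~\ref{Sex}, which can be read on its own, proves Theorem~\ref{ex}.

\medskip\noindent\textbf{\emph{Usage.}}
We assume, as we may, that $H$ has no isolated vertices, and put $h=v_H$. Implied constants depend on $H$, and large numbers are treated as integers. We write $F(K)$ for $|F\cap K|$ mod $2$, and $F(e)$ for $F(\{e\})$. Embeddings need not be induced. ``W.v.h.p.'' means with probability $1-n^{-\omega(1)}$. A set of $o(n)$ vertices or of $o(n^2)$ pairs is \emph{small}. These $o(\cdot)$ bounds are deterministic, and uniform over the $n^{O(1)}$ choices in any union bound.

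\section{Main points for the proof of Theorem~\ref{main}}\label{Smain}

\subsection{Closures}
For $\alpha\in(0,1]$ and $A\sub V(H)$, let $e(A)$ be the number of edges of $H[A]$, and set
\[
\delta(A)=|A|-\alpha e(A),\qquad \bd(A)=\min\{\delta(B):B\supseteq A\}.
\]
Since $\delta$ is submodular, there is a largest minimizer $\cl(A)$, and $\cl$ is monotone. A set $A$ is \emph{closed} if $\cl(A)=A$, that is, if $\delta(B)>\delta(A)$ for all $B\supsetneq A$. Put $C=\cl(\0)$.

A \emph{root} is an edge of $H$ or a vertex of odd degree, viewed as a set of vertices. A root $\rho$ is \emph{free} if $\bd(\rho)=\delta(\rho)$. From now on \emph{$\alpha$ is the largest number in $(0,1]$ for which $H$ has a free edge and, if non-Eulerian, a free vertex.} The value $\alpha=1$ is easy (Section~\ref{Stree}), and elsewhere we assume $\alpha<1$.

Then $\delta$ is increasing on the subsets of an edge. So for such subsets $A\sub A'$, submodularity gives
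\begin{equation}\label{sub}
\bd(A')\le\delta(\cl(A)\cup A')\le\bd(A)+\delta(A')-\delta(A).
\end{equation}
In particular the ends of a free edge have $\bd=1$, and $\delta(C)=0$.

Call $B\supseteq\rho$ \emph{grounded} if some edge joins $\rho$ to $B\sm\rho$. For a free root $\rho$,
\begin{equation}\label{ground}
\text{if $B\supseteq\rho$ is not grounded and $\delta(B)=\delta(\rho)$, then $B\sub\rho\cup C$,}
\end{equation}
because $\delta(B\sm\rho)=0$. Let $k(\rho)\le\infty$ be the minimum of $e(B)-e(\rho)$ over grounded $B$ with $\delta(B)=\delta(\rho)$. Fix a free edge $u_0v_0$ and, if $H$ is non-Eulerian, a free vertex $w_0$, each with $k(\cdot)$ as large as possible. Let $\kappa$ be the minimum of their (one or two) values of $k$. We distinguish
\[
\textbf{Case I: }\kappa=\infty,\qquad\qquad\textbf{Case II: }\kappa<\infty .
\]
In Case I, \eqref{ground} shows that $C+u_0+v_0$, $C+u_0$ and $C+w_0$ are closed, and then $C\ne\0$ by the maximality of $\alpha$.

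In Case II an ordered edge $(u,v)$ is \emph{usable} if $\bd(uv)=\bd(u)+1-\alpha$, and a vertex root is usable if it is free. In Case I only $(u_0,v_0)$ and $w_0$ are usable. A pair $(A,v)$ is \emph{admissible} if $A$ is closed, $v\notin A$, $\bd(A+v)=\delta(A+v)$ and, in Case I, $A+v$ is closed. Its \emph{petal} is $\cl(A+v)\sm(A+v)$. The following pairs are admissible:
\begin{itemize}
\item $(\cl(u),v)$ for usable $(u,v)$; here $u$ is the only neighbor of $v$ in $\cl(u)$;
\item $(C,v)$ for $v$ usable or equal to $u_0$; here $v$ has no neighbor in $C$.
\end{itemize}

\subsection{Parameters}
Let $r=\log\log n$ and $t_-=n^{-\alpha}/\log n$. In Case I set
\[
q=t_-/\log n,\qquad t_1=rn^{-\alpha},\qquad m=1,\qquad\eps=1/r .
\]
In Case II let $\theta=1/(10\kappa)$ and $\ell_j=(\log n)^{1-j\theta}$, and set
\begin{gather*}
q=n^{-\alpha}\ell_3^{1/\kappa},\qquad t_0=n^{-\alpha}\ell_2^{1/\kappa},\qquad t_1=n^{-\alpha}\log^2n,\\
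\ell=\ell_4,\qquad m=\ell_5,\qquad\eps=\exp[-(\log n)^{6\theta}],\qquad N=\exp[r^2\ell_1]=n^{o(1)} .
\end{gather*}
A \emph{piece} is a random subset of $V$ containing each vertex independently with probability $q$. A \emph{layer} is the graph obtained by joining each vertex to its own independent piece (ignoring loops). A layer contains a copy of $G_{n,q}$. The union of $O(r)$ independent layers can be coupled inside $G_{t_-}$ in Case I, and inside $G_{t_0/2}$ in Case II.

\subsection{Structure of the proof}
A \emph{potential base} at $x$ consists of a usable $(u,v)$ and an injection $\vp:\cl(u)\to V$ with $\vp(u)=x$. It is a \emph{base} in $G$ if it embeds $H[\cl(u)]$ in $G$. A vertex is \emph{rich} if it has a base all of whose vertices have bases.

A \emph{flower on $(x,y)$} consists of a usable $(u,v)$ and $m$ embeddings of $H[\cl(uv)]-uv$, not necessarily distinct, that send $(u,v)$ to $(x,y)$, use only rich vertices, and send the petal of $(\cl(u),v)$ to pairwise disjoint sets. A \emph{flower on $y$} is defined in the same way from a usable vertex $v$, the graph $H[\cl(v)]$ and the petal of $(C,v)$.

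For a set $E$ of pairs, $F\sub G$ is \emph{$E$-regular}, with \emph{constant} $c\in\F_2$, if for some $a:V\to\F_2$ we have $F(xy)=a(x)+a(y)+c$ on $G\sm E$. We will decompose such an $F$ as
\begin{equation}\label{dec}
F(xy)=F'(xy)+c+c_x+c_y\qquad(xy\in G).
\end{equation}
Given a decomposition and an embedding $\vp$ of $H[A]$ in $G$, let
\[
[\vp]=F'(\vp(H[A]))+\sum_{w\in A}c_{\vp(w)}d_H(w)\in\F_2 .
\]

A graph $G'$ is \emph{prepared for $E$} if there are small vertex sets $Z_0$ and $Z_\vp\supseteq Z_0$, one for each potential base $\vp$, as follows. Vertices outside $Z_0$ have degree $o(n)$ in $E$, and for every $G\supseteq G'$ each $E$-regular $F\in\cZ(G)$ with constant $c$ has a decomposition \eqref{dec} satisfying (P1)--(P4) below. Here a vertex is \emph{linked} if it lies outside $Z_0$ or has a base in $G$.
\begin{itemize}
\item[(P1)] If $H$ is non-Eulerian, $c_x=0$ for $x\notin Z_0$.
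\item[(P2)] $F'(xy)=0$ if $x,y\notin Z_0$ and $xy\notin E$.
\item[(P3)] $F'(xy)=0$ if $y\notin Z_\vp$ for some base $\vp$ at $x$ in $G$.
\item[(P4)] $[\vp]=ce_H$ whenever $A$ is closed and $\vp$ embeds $H[A]$ in $G$ on linked vertices.
\end{itemize}

\begin{lemma}\label{prep}
Let $E$ be small and let $G'$ contain a copy of $H[C]$. After $O(r)$ layers are added to $G'$, it is w.v.h.p.\ prepared for $E$.
\end{lemma}

\begin{lemma}\label{flower}
Let $G'$ be prepared for $E$, and fix a flower in $G'$. After $O(1)$ layers are added, w.v.h.p.\ the following holds for every supergraph $G$ and every decomposition of an $F\in\cZ(G)$ satisfying {\rm(P1)--(P4)}. If the flower is on $y$, then $c_y=0$. If it is on $(x,y)$ and $xy\in G$, then $F'(xy)=c_yd_H(v)$. In Case I this holds deterministically, with no added layers.
\end{lemma}

The next lemma, which supplies $E$, is the central one. In Case I a \emph{seed} is a union of at most $h+1$ copies of $H[C]$ such that each vertex and each edge of the union is disjoint from one of the copies. In Case II the seed is the empty graph.

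\begin{lemma}\label{most}
After $O(r)$ layers are added to a seed, w.h.p.\ the resulting graph contains $H$, and there is a small $E$ such that, for every supergraph $G$, each $F\in\cZ(G)$ agrees outside $E$ with a trivial member of $\cZ(G)$.
\end{lemma}

These three lemmas settle Case I. In Case II we must also understand the places that have no flowers. A \emph{demand} is a pair from $V$ or, if $H$ is non-Eulerian, a vertex. A pair $e$ is \emph{met} in $G$ if it lies in a copy of $H$ in $G+e$, and a vertex is met if it has odd degree in a copy of $H$ in $G$. Let $\tau$ be the first time $t\ge t_-$ at which $G_t$ meets all vertex demands and all edges of $G_{t_-}$.

\begin{lemma}\label{few}
In Case II, w.h.p.\ $\tau\le t_1$ and there is a set $Y$ of at most $N$ vertices with the following property. Let $e$ be an edge of $G_{t_1}$ or a vertex demand, and let $D$ be a set of at most $\ell_1$ edges other than $e$. If $e$ is not met in $G_\tau-D$, then $Y$ contains $e$ or contains some edge of $D$.
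\end{lemma}

Thus obstructions are concentrated near $n^{o(1)}$ vertices. We will finish by showing that these vertices are in general position, so that an obstruction splits into stars.

\section{Tools}\label{Stools}

We use the inequalities of Chernoff, Harris and Janson and the bounded differences inequality; see \cite[Chapter 2]{JLR}. Janson's inequality is needed in the following form. Suppose $X$ counts the members of a list of sets that are contained in a binomial random set. Then $\pr(X=0)\le\exp[-\mu^2/(2\bar\Delta)]$, where $\mu=\E X$ and $\bar\Delta$ is the expected number of ordered pairs of intersecting members (possibly equal) that are both contained in it.

\begin{lemma}\label{lin}
Suppose each member of a linear space of $\F_2$-valued functions on a finite probability space has support of measure at most $\eta$. Then the union of the supports has measure at most $2\eta$.
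\end{lemma}
\begin{proof}
A random member is nonzero at each point of the union with probability $1/2$.
\end{proof}

Given a family of edge sets, a pair $d$ is \emph{pivotal} for $G$ if $G$ contains no member of the family and $G+d$ contains one.

\begin{lemma}\label{piv}
For a family of sets of bounded size, with probability $1-\exp[-\Omega(\log^3n)]$ no $G_t$ with $t\ge t_-$ has more than $s:=t_-^{-1}\log^3n$ pivotal pairs.
\end{lemma}
\begin{proof}
Let $k$ bound the sizes and let $p\ge t_-/2$. Write $G_{n,p}=G'\cup G''$ with $G',G''$ independent and of equal density, at least $p/2$. Given $G_{n,p}$ with more than $s$ pivotal pairs, each of them is pivotal for $G'$ with probability at least $2^{-k}$. So with probability at least $2^{-k-1}$, $G'$ has at least $2^{-k-1}s$ pivotal pairs, and $G''$ misses them all. Hence $G_{n,p}$ has more than $s$ pivotal pairs with probability at most $2^{k+1}\exp[-2^{-k-2}ps]$. Conditioning on the number of edges being $M=\binom n2p$ costs a factor at most $n^2$. Now sum over $M\ge\binom n2t_-/2$, using Chernoff's inequality for $|G_{t_-}|$.
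\end{proof}

Write $\bG$ for the process up to time $t_1$, and $\bG-D$ for the same process with the edges of $D$ never arriving. For any nonnegative function $g$,
\begin{equation}\label{plant}
\E\sum_{D\sub G_{t_1}}g(\bG-D,D)\le\E\sum_D(2t_1)^{|D|}g(\bG,D),
\end{equation}
since $\pr(D\sub G_{t_1})\le(2t_1)^{|D|}\pr(D\cap G_{t_1}=\0)$.

\section{Copies and extensions}\label{Sext}

Let $\vp:A\to V$ be an injection. An \emph{extension} of $\vp$ is an injection $\psi$ extending it to a larger subset $J$ of $V(H)$; the vertices of $\psi(J\sm A)$ are \emph{new}. The extension is \emph{present} in $G$ if $G$ contains the images of all edges of $H[J]$ that are not inside $A$. Given sets $Z$ and $E$, it is \emph{clean} if no new vertex is in $Z$ and no pair of new vertices is in $E$.

\begin{lemma}\label{ext}
Let $\vp:A\to V$ be an injection, let $Z$ and $E$ be small, and let $p=\pi n^{-\alpha}$ with $\pi=n^{o(1)}$.
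\begin{itemize}
\item[(a)] If $A$ is closed, a clean extension to $V(H)$ is present in $G_{n,p}$ with probability $1-\exp[-n^{\Omega(1)}]$.
\item[(b)] If $\bd(A)=\delta(A)$ and $\pi\ge1$, the same holds with probability $1-e^{-\Omega(\pi)}$.
\item[(c)] If $(A,v)$ is admissible, then w.v.h.p.\ a layer is a \emph{host}, meaning the following. For a piece $S$, with probability at least $1-\eps$ some clean extension $\psi$ to $V(H)-v$ is present in the layer and has $\psi(N_H(v)\sm A)\sub S$.
\end{itemize}
\end{lemma}
\begin{proof}
Almost all extensions are clean. Classify a pair of extensions by the set $B$ of vertices that the second sends into the image of the first. This gives $\mu^2/\bar\Delta=\Omega(\min\Phi_B)$, where
\begin{equation}\label{Phi}
\Phi_B=n^{|B\sm A|}p^{e(B)-e(A)}=n^{\delta(B)-\delta(A)}\pi^{e(B)-e(A)}
\end{equation}
and the minimum is over $B\supseteq A$ with $e(B)>e(A)$. Janson's inequality gives (a) and (b).

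For (c), let $\pi=qn^\alpha$. Take $M=\log^2n$ pieces $S_i$, and count the pairs $(\psi,i)$ such that $\psi$ is as required for $S_i$. Two such pairs with different indices overlap in some $B\supsetneq A$, and these contribute $n^{-\Omega(1)}$ to $\bar\Delta/\mu^2$ because $A$ is closed. Two with the same index overlap in some $B\supsetneq A+v$, and these contribute $O(1/(M\pi))$ in Case II and $n^{-\Omega(1)}$ in Case I. Given a layer that is not a host, the count is zero with probability at least $\eps^M$. So the layer fails to be a host with probability at most $\eps^{-M}e^{-\Omega(M\pi)}$ in Case II, where $\pi\ge(\log n)^{7\theta}$, and at most $\eps^{-M}\exp[-n^{\Omega(1)}]$ in Case I.
\end{proof}

\begin{lemma}\label{second}
In Case II, let $\rho$ be $u_0v_0$ or $w_0$, let $\vp:\rho\to V$ be an injection, and let $Z$ be small. W.h.p.\ there are $2\ell$ extensions of $\vp$ to $\cl(\rho)$, not necessarily distinct, that are present in $G_{n,q}$, have no new vertex in $Z$, and send $\cl(\rho)\sm(\rho\cup C)$ to disjoint sets.
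\end{lemma}
\begin{proof}
Let $X$ count the present extensions avoiding $Z$, let $\mu=\E X$, and use \eqref{Phi} with $A=\rho$. Since $\Phi_B\to\infty$ for all $B\supsetneq\rho$, Chebyshev's inequality gives $X\sim\mu$ w.h.p. This suffices if $\cl(\rho)=\rho\cup C$. Otherwise, note that $\Phi_B\ge\ell_3$ whenever $B\not\sub\rho\cup C$, by \eqref{ground} and $k(\rho)\ge\kappa$. So the expected number of ordered pairs violating disjointness, the diagonal included, is $O(\mu^2/\ell_3)$. By Markov's inequality and Tur\'an's theorem there are w.h.p.\ $\ell_3/r\ge2\ell$ extensions with no such pair.
\end{proof}

The \emph{core} is the set of vertices lying in copies of $H[C]$ in $G_{t_1}$. We define $\hull(x)$ to consist of $x$ and the vertices of all embeddings in $G_{t_1}$ of graphs $H[\cl(u)]$, $u\in V(H)$, that send $u$ to $x$.

\begin{lemma}\label{generic}
W.h.p.\ all degrees in $G_{t_1}$ are $(1+o(1))nt_1$, the core has $(\log n)^{O(1)}$ vertices, and the following hold.
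\begin{itemize}
\item[(a)] For any given constant $K$, each subgraph $J$ of $G_{t_1}$ with $v_J\le K$ has $v_J-\alpha e_J\ge0$.
\item[(b)] For each closed $A$, injection $\vp:A\to V$ and set $Z$ of at most $\log n$ vertices, an extension of $\vp$ to $V(H)$ with no new vertex in $Z$ is present in $G_{t_-}$.
\item[(c)] For $A\sub J\sub V(H)$, each injection of $A$ has at most $n^{\delta(J)-\bd(A)+o(1)}$ extensions to $J$ present in $G_{t_1}$.
\end{itemize}
\end{lemma}
\begin{proof}
Degrees are handled by Chernoff's inequality, the core and (a) by first moments, and (b) by Lemma~\ref{ext}(a). For (c) we use the moment argument of \cite{JOR}. Let $X$ be the number of extensions and $k=\log^2n$. Choose $k$ extensions in turn, specifying for each the set $B\supseteq A$ that it sends to vertices already used. This gives
\[
\E X^k\le\Big(O(k^h)\max_{A\sub B\sub J}n^{|J\sm B|}t_1^{e(J)-e(B)}\Big)^k,
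\]
and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{overlap}
There is a constant $K$ for which w.h.p.\ the following holds. Let $A\subsetneq A'$ be subsets of an edge of $H$. Consider $K$ extensions to $\cl(A')$ of a single injection of $A'$, all present in $G_{t_1}$, no two of which agree at a vertex outside $A'$ that has a neighbor in $A'\sm A$. Then equality holds in \eqref{sub}, and every vertex at which all $K$ extensions agree lies in $\cl(A)\cup A'$.
\end{lemma}
\begin{proof}
Let $s$ be a large constant. For large $K$, the sunflower lemma and pigeonhole give $s$ of the extensions that agree on a set $B\supseteq A'$ and have disjoint images outside $B$. Their union $J$ has
$v_J-\alpha e_J\le\delta(B)+1+s(\bd(A')-\delta(B))$, so $\delta(B)=\bd(A')$ by Lemma~\ref{generic}(a). No edge joins $A'\sm A$ to $B\sm A'$. Hence, with $B_0=B\sm(A'\sm A)$,
\[
\bd(A')=\delta(B_0)+\delta(A')-\delta(A)\ge\bd(A)+\delta(A')-\delta(A).
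\]
By \eqref{sub} this is an equality, so $B_0\sub\cl(A)$.
\end{proof}

\section{Proofs of Lemmas~\ref{prep} and~\ref{flower}}\label{Sprep}

We start with a sampling statement. Let $(A,v)$ be admissible, $\vp:A\to V$ an injection and $E$ small. Let $Z$ be a small set outside which all degrees in $E$ are $o(n)$. Fix a host, and a rule choosing an extension $\psi(S)$ as in Lemma~\ref{ext}(c) whenever there is one. A piece $S$ is \emph{valid for $y$} if $\psi(S)$ exists, does not use $y$, and has no new vertex $z$ with $yz\in E$.

Let $T$ be either $V$ or a further piece. Let $g$ be a fixed map from extensions to an $\F_2$-space of dimension $O(\E|T|)$. Give each vertex $2r+1$ independent pieces, and call the last piece of $y$ $S_y$. Let $\cX$ be the space of linear functionals $\xi$ such that, for each $y\in T$, the value $\xi(g(\psi(S)))$ is the same for all valid $S$ among the first $2r$ pieces of $y$.

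\begin{lemma}\label{const}
W.v.h.p.\ there is a small $Z'$ such that $S_y$ is valid for each $y\notin Z'$ and, for each $\xi\in\cX$, the value $\xi(g(\psi(S_y)))$ is the same for all $y\notin Z'$.
\end{lemma}
\begin{proof}
Each extension is invalid for only $o(n)$ vertices. So we can choose $\beta\to0$, with $r\beta^2\to\infty$, such that for all $y$ outside a small set a piece is valid with probability at least $1-\beta/2$. W.v.h.p.\ $T$ contains at least $\E|T|/2$ such $y$.

Let $\nu$ be the law of $\psi(S)$ given that it exists. If $\xi\circ g$ takes each value with $\nu$-probability at least $\beta$, then $\pr(\xi\in\cX)\le(1-\beta^2/9)^{r\E|T|/2}$. There are $2^{O(\E|T|)}$ functionals and $\E|T|\ge n^{\Omega(1)}$, so w.v.h.p.\ no such $\xi$ is in $\cX$.

Apply Lemma~\ref{lin} to the functions $(\psi,\psi')\mapsto\xi(g(\psi)+g(\psi'))$, $\xi\in\cX$. It gives a $\psi_0$ such that, with $\nu$-probability at least $1-4\beta$, we have $\xi(g(\psi))=\xi(g(\psi_0))$ for all $\xi\in\cX$. Now expose the pieces $S_y$ and use Chernoff's inequality.
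\end{proof}

\begin{proof}[Proof of Lemma~\ref{prep}]
Each step uses new layers. None of the sets constructed depends on $G$ or $F$.

\emph{Step 1: removing $a$.} If $H$ is Eulerian, add a cut to $F$ to make $a=0$; it is restored at the end by adding $a(x)$ to $c_x$. Otherwise apply Lemma~\ref{const} to $(C,w_0)$, with $\vp$ a copy of $H[C]$ in $G'$ and $T=V$. A piece valid for $y$ yields a copy $K$ of $H$, given by $\psi$ and $w_0\mapsto y$. Since $d_H(w_0)$ is odd,
\[
0=F(K)=a(y)+\xi(g(\psi))+\text{(a term independent of $y$ and $\psi$)}.
\]
Here $g(\psi)$ is the indicator vector of the edges of $K$ from $\vp(C)$ to new vertices, and of the new vertices having an odd number of $K$-neighbors outside $\vp(C)$. The functional $\xi$ is given by $F$ and $a$, and there are $O(n)$ coordinates. Thus $\xi\in\cX$, so $a$ is constant outside $Z'$. Add all pairs meeting $Z'$ to $E$.

In either case we now have $F=c$ on $G\sm E$. Let $Z_0$ be a small set outside which degrees in $E$ are $o(n)$.

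\emph{Step 2: stars.} For each potential base $\vp$, say at $x$ and belonging to $(u,v)$, apply Lemma~\ref{const} to $(\cl(u),v)$. We take $T$ to be a piece of $x$, and $g(\psi)$ to be the indicator of the edges of $\psi$ joining $\vp(\cl(u))$ to new vertices. These are host edges, so w.v.h.p.\ there are $O(nq)$ coordinates. The same layers serve for all $\vp$.

If $\vp$ is a base in $G$ and $xy\in G$, a piece valid for $y$ yields a copy of $H$, and so
\[
F(xy)=F(g(\psi))+\text{(a term independent of $y$ and $\psi$)}.
\]
This applies to all $y\in T-x$, so the functional given by $F$ is in $\cX$. Hence, with $Z_\vp=Z'\cup Z_0$, the function $F$ is constant on the edges $xy$ with $y\notin Z_\vp$.

W.v.h.p.\ one more layer joins each $x$ to a vertex outside $Z_\vp\cup Z_{\vp'}$, for all $\vp,\vp'$, and joins each $x\notin Z_0$ to a vertex outside $Z_\vp\cup N_E(x)$. So the constant value is the same for all bases at $x$, and is $c$ if $x\notin Z_0$. Call it $c+c_x$, and put $c_x=0$ if $x$ has no base. Defining $F'$ by \eqref{dec}, we have (P1)--(P3).

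\emph{Step 3: closed sets.} For a linked vertex $x$, let $Z_x$ be $Z_0\cup N_E(x)$ if $x\notin Z_0$, and otherwise $Z_\vp$ for a base $\vp$ at $x$. Then $F'(xy)=0$ for $y\notin Z_x$. There are $n^{O(1)}$ \emph{candidates} for these sets, and they do not depend on $G$. Summing \eqref{dec} over a copy of $H$ gives the following consequence of (P1)--(P3), for any $B\sub V(H)$:
\begin{equation}\label{rel}
\begin{gathered}
\text{if $\psi$ embeds $H$ in $G$, the vertices of $\psi(B)$ are linked, and $\psi$ is a clean extension}\\
\text{of $\psi|_B$ for $E$ and $Z_0\cup\textstyle\bigcup_{x\in\psi(B)}Z_x$, then $[\psi|_B]=ce_H$.}
\end{gathered}
\end{equation}
By Lemma~\ref{ext}(a), a final layer w.v.h.p.\ contains such an extension for every injection of a closed set and every choice of candidates. This gives (P4).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flower}]
Let $(A,v)$ be the admissible pair of the flower and $\vp_1,\ldots,\vp_m$ its embeddings. By (P4), $[\vp_i]+[\vp_i|_A]=0$. This is the desired equation, provided that
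\begin{equation}\label{goal}
\text{$F'$ vanishes on the edges of $\vp_i$ meeting its petal, and $c_z=0$ for $z$ in that petal.}
\end{equation}
(The second condition is omitted if $H$ is Eulerian.) So we need \eqref{goal} for one $i$. In Case I the petals are empty, so assume Case II.

Let $W$ consist of $\vp_1(C)$ and the vertices used by at least $4h^2$ of the $\vp_i$. For each $w\in W$ fix a base whose vertices have bases. These bases cover at most $m/4+h^2$ vertices; discard each $\vp_i$ whose petal meets one of them. From the rest we can greedily choose $\Omega(m)$ embeddings that are disjoint outside $W$.

W.v.h.p.\ a new layer is a host for all admissible pairs and injections, with $E$ as given and $Z$ any union of $Z_0$, the vertices of the flower and at most $h$ candidates. For each chosen $\vp_i$ we make the following $O(1)$ trials. Each uses a new piece and succeeds with conditional probability at least $1-\eps$.
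\begin{itemize}
\item[(i)] For each vertex $w\notin W$ of $\vp_i$, use a piece of $w$ with $(C,u_0)$ and $\vp_1|_C$. Success gives a base at $w$ that has linked vertices and meets the flower only in $w$ and $\vp_1(C)$.
\item[(ii)] If $H$ is non-Eulerian, then for each $z$ in the petal use a piece of $z$ with $(C,w_0)$ and $\vp_1|_C$. On success, comparing \eqref{rel} for $C+w_0$ with (P4) for $C$ gives $c_z=0$.
\item[(iii)] Let $wz$ be an edge of $\vp_i$ with $z$ in the petal. We now have a base at $w$ that has linked vertices and avoids $z$, belonging to $(u',v')$ say. Use a piece of $z$ with $(\cl(u'),v')$ and this base. On success, comparing \eqref{rel} for $\cl(u')+v'$ with (P4) for $\cl(u')$ gives $F'(wz)=c_zd_H(v')=0$.
\end{itemize}
If all trials for $\vp_i$ succeed then \eqref{goal} holds. Different chosen embeddings use pieces of different vertices. So $O(1)$ layers suffice, and all of them fail with probability at most $(O(\eps))^{\Omega(m)}=\exp[-\Omega(\log^{1+\theta}n)]$.
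\end{proof}

\section{Proof of Lemma~\ref{most}}\label{Smost}

\subsection{Coordinates}
Let $G^*$ be the seed in Case I, and the union of three layers in Case II. Call a pair $xy$ \emph{sound} if $G^*$ has a flower on $(x,y)$ and, when $H$ is non-Eulerian, flowers on $x$ and on $y$.

In Case I every vertex has a base, and every pair disjoint from one of the copies forming the seed is sound. This includes the edges of $G^*$ and all pairs with an end outside $G^*$. In Case II, Lemma~\ref{ext}(b) with $A=\{u_0\}$ and Markov's inequality show that w.h.p.\ all but a small set of vertices have bases in the first layer. In the same way, all but a small set are rich after the second. Lemma~\ref{second}, applied to the third, then shows that w.h.p.\ the unsound pairs form a small set.

Let $G^0$ consist of the sound edges of a new copy of $G_{n,q/r}$, together with $G^*$ in Case I. Let $P$ be the set of pairs met in $G^0$. By Lemma~\ref{ext}(a,b), w.h.p.
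\[
|G^0|\le n^2q/r,\qquad G^0\text{ contains }H,\qquad\text{the complement of $P$ is small.}
\]
(In Case II, when testing $xy$, let $E$ be the unsound pairs and $Z=N_E(x)\cup N_E(y)$.) In Case I, $P$ also contains every pair disjoint from a copy in the seed.

For $e\in P$ choose a copy $K$ of $H$ through $e$ in $G^0+e$, and let $f(e)=K-e\in\F_2^{G^0}$. Extend $f$ additively to subsets of $P$. If $G\supseteq G^0$ and $F\in\cZ(G)$, then
\begin{equation}\label{decode}
F(e)=\langle F|_{G^0},f(e)\rangle\qquad\text{for }e\in G\cap P .
\end{equation}

Take one more layer. W.h.p.\ it admits a rule which, for independent pieces $S,S'$, with probability $1-o(1)$ selects an embedding $\psi=\psi(S,S')$ of $H-u_0-v_0$ such that
\begin{itemize}
\item its edges lie in $P$, and in $G^*$ or the layer;
\item it sends the neighbors of $u_0$ into $S$ and those of $v_0$ into $S'$;
\item the images of these neighbors have degree $n-o(n)$ in $P$.
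\end{itemize}
To see this, send $u_0,v_0$ to two auxiliary vertices with neighborhoods $S,S'$, and use Lemma~\ref{ext} and Markov's inequality. Here $A=\{u_0,v_0\}$ in Case II, while in Case I $A=C+u_0+v_0$, with $C$ sent into the seed and new vertices kept outside it.

We regard everything so far as fixed. Call $(\psi,x,y)$ \emph{proper} if adding $u_0\mapsto x$ and $v_0\mapsto y$ to $\psi$ gives an embedding of $H$ in $P$, and write $K(\psi,x,y)$ for its image. For each $\psi$, the improper $(x,y)$ form a small set.

\subsection{Real and virtual rounds}
Let $\mathcal A$ and $\mathcal A'$ each be a family of disjoint subsets of $V$ of size one or two, called \emph{blocks}. A \emph{round} on $(\mathcal A,\mathcal A')$ chooses, all independently, a piece $S_X$ for each $X\in\mathcal A$, a piece $S'_{X'}$ for each $X'\in\mathcal A'$, and a coin with success probability $q$ for each $(X,X')$. Suppose that the coin succeeds, that $\psi=\psi(S_X,S'_{X'})$ exists, and that $(\psi,x,y)$ is proper for all $x\in X$ and $y\in X'$. The round then \emph{records} the vector
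\begin{equation}\label{record}
\sum_{x\in X,\,y\in X'}f(K(\psi,x,y)).
\end{equation}

In a \emph{real} round both families consist of all singletons. Its pieces and coins form three layers, and it records vectors $f(K)$ for actual copies $K$ of $H$. On the other hand, if $|X|=|X'|=2$ then all edges other than the images of $u_0v_0$ cancel, and \eqref{record} equals $\sum_{x\in X,y\in X'}f(xy)$.

Fix an expander $\Gamma$ on $V$: a graph of bounded degree in which each vertex set $B$ has $\Omega(|B|(n-|B|)/n)$ edges leaving it. Partition $\Gamma$ into $O(1)$ matchings $M_i$. In a \emph{virtual} round of type $(i,j)$, the families $\mathcal A\sub M_i$ and $\mathcal A'\sub M_j$ are formed by retaining each block independently with probability $1/2$.

Let $R$ be the span of the vectors recorded in $r$ virtual rounds of each type. Let $U$ be the corresponding span for the same total number of real rounds.

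\begin{lemma}\label{compare}
For every subspace $U_0$ of $\F_2^{G^0}$, $\ \E\dim(U_0+U)\ge\E\dim(U_0+R)$.
\end{lemma}
\begin{proof}
We change the real rounds into virtual ones a step at a time. A step takes two singletons $\{x\},\{x'\}$ from one family of one round, and replaces them by the block $\{x,x'\}$ or by nothing, with equal probabilities. Singletons left at the end are discarded, which cannot increase dimension.

Consider a step, and condition on all randomness other than the pieces and coins of the two singletons. Let $\dim'$ denote dimension modulo $U_0$ and all vectors recorded without these singletons. Let $U_X(\zeta)$ be the span of the vectors recorded by a block $X$ whose piece and coins are $\zeta$. The law of $\zeta$ does not depend on $X$, and by \eqref{record}
\[
U_{\{x,x'\}}(\zeta)\sub U_{\{x\}}(\zeta)+U_{\{x'\}}(\zeta).
\]
So for independent $\zeta,\zeta'$,
\[
\tfrac12\E\dim'U_{\{x,x'\}}(\zeta)\le\tfrac12\E\dim'U_{\{x\}}(\zeta)+\tfrac12\E\dim'U_{\{x'\}}(\zeta')\le\E\dim'\big(U_{\{x\}}(\zeta)+U_{\{x'\}}(\zeta')\big).
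\]
Thus no step increases the expected dimension.
\end{proof}

For $\xi\in\F_2^{G^0}$, let $f_\xi(x,y)=\langle\xi,f(xy)\rangle$ if $xy\in P$, and $f_\xi(x,y)=0$ otherwise.

\begin{lemma}\label{virtual}
W.v.h.p.\ there is a small $E$ such that, for every $\xi\in R^\perp$, the function $f_\xi$ has the form $a(x)+a(y)+c$ outside $E$.
\end{lemma}
\begin{proof}
Call $(X,X')\in\Gamma\times\Gamma$ \emph{active} if some virtual round would record its vector should the coin succeed. Since $\Gamma$ has bounded degree, for each $\psi$ all but $o(n^2)$ pairs $(X,X')$ give four proper triples. As $r\to\infty$, the expected number of inactive pairs is $o(n^2)$. Changing the pieces and retention decisions of one block alters this number by $O(n)$, and there are $O(n)$ blocks. So w.v.h.p.\ the number is $o(n^2)$.

Call $(X,X')$ \emph{odd} for $\xi$ if $f_\xi$ sums to $1$ on $X\times X'$. Now expose the coins. A vector $\xi$ with $n^2/\sqrt r$ or more active odd pairs lies in $R^\perp$ with probability at most $\exp[-n^2q/\sqrt r]$, and there are at most $2^{n^2q/r}$ vectors. So w.v.h.p.\ each $\xi\in R^\perp$ has $o(n^2)$ odd pairs in $\Gamma\times\Gamma$.

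By expansion, a function $V\to\F_2$ that changes value across $j$ edges of $\Gamma$ does so across $O(nj)$ pairs of vertices. Applying this in each variable shows that, for each $\xi\in R^\perp$,
\[
f_\xi(x,y)=f_\xi(x,y')+f_\xi(x',y)+f_\xi(x',y')
\]
for all but $o(n^4)$ quadruples. By Lemma~\ref{lin}, one set of $o(n^4)$ exceptions serves for all $\xi\in R^\perp$. Fixing a suitable $(x',y')$, we get a small set of pairs outside which each $f_\xi$ satisfies $f_\xi(x,y)=a(x)+b(y)=a(y)+b(x)$, for some $a,b$ depending on $\xi$. The remaining pairs form a graph having a component with $n-o(n)$ vertices, and $a+b$ is constant on it. Add the pairs not inside this component to the exceptional set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{most}]
Let $G^1$ be $G^*\cup G^0$ together with the layers required by Lemmas~\ref{prep} and~\ref{flower}, chosen independently of all rounds. Let $\cZ_1$ and $\cZ_0$ be the spaces of restrictions to $G^0$ of $\cZ(G^1)$ and of $\cW_H^\perp(K_n)$, respectively.

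Condition on virtual rounds for which Lemma~\ref{virtual} holds, and add the complement of $P$ to its $E$. By \eqref{decode}, each $F\in\cZ(G^1)$ with $F|_{G^0}\in R^\perp$ is $E$-regular. All edges of $G^0$ are sound. So by Lemmas~\ref{prep} and~\ref{flower}, w.v.h.p.\ the restriction of each such $F$ to $G^0$ is a constant $c$, plus a cut if $H$ is Eulerian. Since $G^0$ contains $H$, we have $ce_H=0$. Thus w.v.h.p.\ $\cZ_1\cap R^\perp\sub\cZ_0$.

Lemma~\ref{compare}, with $U_0=\cZ_1^\perp$, now gives
\[
\E\dim(\cZ_1\cap U^\perp)\le\E\dim(\cZ_1\cap R^\perp)\le\dim\cZ_0+o(1).
\]
But $\cZ_0\sub\cZ_1\cap U^\perp$ always, by \eqref{decode} with $G=K_n$. So w.h.p.\ $\cZ_1\cap U^\perp=\cZ_0$.

Finally, let $G$ contain $G^1$ and all other layers used, including the real rounds, and let $F\in\cZ(G)$. Then $F|_{G^0}\in\cZ_1\cap U^\perp$ by \eqref{decode}. So $F$ agrees with a trivial member of $\cZ(G)$ on $G^0$, and hence, by \eqref{decode} again, on $G\cap P$. The complement of $P$ is the required small set.
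\end{proof}

\section{Proof of Lemma~\ref{few}}\label{Sweak}

By Lemma~\ref{ext}(b),
\begin{equation}\label{late}
\text{a given demand is unmet in $G_{t_1/2}$ with probability $\exp[-\Omega(\log^2n)]$,}
\end{equation}
so w.h.p.\ $\tau\le t_1$. For any process $\bG$ up to time $t_1$, let $\tau_e(\bG)$ be the first time at which $e$ is met, and define $\tau(\bG)$ as before; either may be $\infty$.

We call two kinds of demand \emph{critical} for $\bG$. One is the first, in a fixed order, of the vertex demands and edges of $G_{t_-}$ with $\tau_e=\tau>t_-$. The others are the edges of $G_{t_1}$ with $\tau_e>\tau$. If $e$ is of the second kind, lowering $\lambda_e$ to any value below $t_-$ makes $e$ the unique edge of $G_{t_-}$ with largest $\tau_e$. At most one edge has that property, so the expected number of critical demands is at most $1+t_1/t_-$.

Call $(e,D)$ a \emph{certificate} for $\bG$ if $D\sub G_{t_1}$, $|D|\le\ell_1$, $e$ is critical for $\bG-D$, and each $d\in D$ is pivotal for meeting $e$ in the last graph of $\bG-D$ in which $e$ is unmet. By \eqref{plant} and Lemma~\ref{piv}, the expected number of certificates is at most
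\[
(1+t_1/t_-)\sum_{j\le\ell_1}\big(2t_1t_-^{-1}\log^3n\big)^j+n^{O(\ell_1)}e^{-\Omega(\log^3n)}=e^{O(r\ell_1)} .
\]
So w.h.p.\ the set $Y$ of vertices appearing in certificates has size at most $N$.

Now let $e$ and $D$ be as in the lemma, with $D\sub G_\tau$, and write $\tau=\tau(\bG)$. Choose a minimal $D_0\sub D$ such that
\[
\tau(\bG-D_0)>\tau\qquad\text{or}\qquad\tau_e(\bG-D_0)>\tau .
\]
If the first inequality holds, then $D_0\neq\0$; let $e'$ be the critical demand of the first kind for $\bG-D_0$. Otherwise $e$ is critical of the second kind for $\bG-D_0$, and we let $e'=e$. In both cases $e'$ is unmet in $G_\tau-D_0$ but, by minimality, is met in $G_\tau-D_0+d$ for each $d\in D_0$. So $(e',D_0)$ is a certificate, and the lemma follows.\qed

\section{Proofs of Theorems~\ref{main} and~\ref{bal}}\label{Sproof}

\subsection{The case $\alpha=1$}\label{Stree}
Here the component of a free edge is a tree, and every component of $H$ has at most one cycle. We show that w.h.p.\ every connected $G_t$ is in $\cT_H$. Let $k=h+3$ and $t'=0.9\log n/n$. W.h.p.\ $G_{t'}$ is disconnected and contains $k$ disjoint copies of each component of $H$.

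A vertex has degree at most $k$ in $G_{t'}$ with probability $n^{-0.9+o(1)}$. A first moment count shows that w.h.p.\ no two such vertices are within distance two in $G_{2\log n/n}$. So the other vertices all lie in the $k$-core $J$ of $G_{t'}$, and every edge of $G_{2\log n/n}$ meets $J$. By \cite{Luczak}, a nonempty $k$-core ($k\ge3$) of a random graph is w.h.p.\ connected. For $t\ge2\log n/n$ we take $J=G_t$ instead, which is w.h.p.\ connected with minimum degree at least $k$.

Let $z\in J$, and let $zy,zy'\in G_t$. Embedding the tree greedily in $J$, we find two copies of $H$ that differ only in whether a leaf edge is $zy$ or $zy'$. So each $F\in\cZ(G_t)$ is constant on $\nabla(z)$ for all $z\in J$, and hence is constant. As $G_t$ contains $H$, $F$ is trivial.

\subsection{Early times}\label{Searly}
Let $\alpha<1$. By maximality of $\alpha$, for one of the two kinds of root, every root $\rho$ of that kind has some $B\supsetneq\rho$ with $\delta(B)\le\delta(\rho)$. By \eqref{Phi}, a given demand of that kind is met in $G_{t_-}$ with probability $o(1)$.

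If these demands are vertices, an unmet vertex gives an obstruction $\nabla(x)$ in each connected $G_t$ with $t\le t_-$. If they are pairs, then w.h.p.\ $\Omega(n\log n)$ edges of $G_{t'}$ are unmet in $G_{t_-}$. The trivial space has dimension at most $n$, so one of these edges is an obstruction. Thus w.h.p.\ no connected $G_t$ with $t\le t_-$ is in $\cL_H$.

W.h.p., for all $t\ge t_-$, no single edge of $G_t$ is trivial, nor is any star when $H$ is non-Eulerian. So for these $t$,
\begin{equation}\label{LQR}
G_t\in\cL_H\ \Longrightarrow\ G_t\in\cQ_H\cap\cR_H\ \Longrightarrow\ t\ge\tau .
\end{equation}

\subsection{Case I}
In this subsection a \emph{copy} means a copy of $H[C]$. Let $G_t^+=G_t\sm G_{t_-}$. The expected number of copies in $G_{t_1}$ using an edge of $G_{t_-}$ is $r^{O(1)}/\log n$, so w.h.p.\ there are none. By Lemma~\ref{ext}(b) with $A=\0$, w.h.p.\ $G_{t_1}$ has three disjoint copies. Let $\sigma$ be the first time at which $G_t^+$ has copies with no common vertex. Then w.h.p.\ $\sigma\le t_1$.

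The function $U\mapsto|U|-\alpha|G_{t_1}[U]|$ is submodular, and is nonnegative on bounded sets by Lemma~\ref{generic}(a). It follows that copies in $G_{t_1}$ are induced, that the function vanishes on their intersections, and that for two copies $U_1,U_2$ no edge joins $U_1\sm U_2$ to $U_2\sm U_1$.

Let $t_-\le t<\sigma$. If $G_t$ has no copy, then $G_t\notin\cL_H$. Otherwise the intersection of all its copies is nonempty, and has minimum degree at least $1/\alpha>1$. Two adjacent edges of this intersection lie in every copy of $H$, so they form an obstruction. Again $G_t\notin\cL_H$.

For $t\ge\sigma$, each vertex is avoided by some copy. So is each edge $xy$ of $G_t$. Indeed, for $t\le t_1$, if $U_1$ avoids $x$ and $U_2$ avoids $y$ then one of them avoids both, and for $t\ge t_1$ we use the three disjoint copies. By the same argument, a minimal family of copies in $G_\sigma^+$ with no common vertex forms a seed.

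Given $(G_t^+)_{t\le\sigma}$, the other pairs lie in $G_{t_-}$ independently, each with probability at least $t_-$. So we may apply Lemmas~\ref{most} and~\ref{prep} inside $G_\sigma$. For $t\ge\sigma$, every edge of $G_t$ and every vertex demand has a flower. Lemma~\ref{flower}, with $c=0$, therefore shows that every $F\in\cZ(G_t)$ is trivial. This proves Theorem~\ref{main} in Case I.

\subsection{Case II: locating the obstructions}
In a graph $G$, an ordered pair $(x,y)$ is \emph{$j$-weak} if $xy$ can be made unmet by deleting at most $j$ edges at $y$. A vertex demand $y$ is $j$-weak if it can be made unmet in the same way. A pair $xy$ is \emph{$j$-fragile} if it can be made unmet by deleting at most $j$ edges, each at $x$ or $y$. These properties are decreasing in $G$. By Lemma~\ref{few}, in $G_\tau$ and for $j\le\ell_1$,
\begin{equation}\label{inY}
\begin{gathered}
\text{$Y$ contains each $j$-weak vertex, meets each $j$-fragile edge of $G_{t_1}$,}\\
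\text{and contains $y$ whenever $xy\in G_{t_1}$ and $(x,y)$ is $j$-weak.}
\end{gathered}
\end{equation}

\begin{claim}\label{facts}
W.h.p.\ the following hold.
\begin{itemize}
\item[(a)] $\tau>t_0$, and nothing is $\ell$-weak in $G_{t_1}$.
\item[(b)] For $t\in[\tau,t_1]$, every vertex has a base in $G_t$, and every ordered pair or vertex demand that is not $\ell$-weak in $G_t$ has a flower in $G_t$.
\item[(c)] Let $b$ be in the core. Then $b$ is not $\ell$-weak in $G_{t_0}$, and neither is $(b,y)$ for $y$ in the core or in $\hull(b)$.
\end{itemize}
\end{claim}
\begin{proof}
(a) For one kind of root, every root $\rho$ of that kind either is not free or has $k(\rho)\le\kappa$. Fix a demand of that kind, and use \eqref{Phi} with $p=t_0$. Each $\rho$ has either a set $B$ with $o(1)$ expected extensions, or a grounded $B$ with at most $\ell_2$. So with probability $1-o(1)$ the demand is $\ell_1$-fragile (or $\ell_1$-weak) in $G_{t_0}$. Hence w.h.p.\ this is true of most edges of $G_{t_1}$ (or most vertices), and $\tau\le t_0$ would contradict \eqref{inY}.

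Anything $\ell$-weak in $G_{t_1}$ is unmet in $G_{t_1/2}$ with conditional probability at least $2^{-\ell}$, so the second assertion follows from \eqref{late}.

(b) Suppose $(x,y)$ is not $\ell$-weak. Repeatedly choose a copy of $H$ through $xy$ and delete its other edges at $y$. This gives $\Omega(\ell)$ embeddings that send the same $(u,v)$ to $(x,y)$ and share no other edge at $y$. By Lemma~\ref{overlap} with $A=\{u\}$, the edge $(u,v)$ is usable and each vertex lies in $O(1)$ of the petals. So $\Omega(\ell)\ge m$ of the petals are disjoint, and $x$ has a base. Vertex demands are treated in the same way, with $A=\0$. Each $x$ has a neighbor $y\notin Y$ in $G_{t_1}$, so by \eqref{inY} all vertices have bases. Hence all are rich.

(c) By Lemmas~\ref{second} and~\ref{generic}(b), a given ordered pair or vertex is $\ell$-weak in $G_{n,q}$ with probability at most $1/2$. So it is $\ell$-weak in $G_{t_0}$ with probability at most $2^{-\lfloor t_0/q\rfloor}=(\log n)^{-\omega(1)}$.

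The vertices $b,y$ lie in a subgraph $J$ of $G_{t_1}$ with $v_J\le2h$ and $v_J-\alpha e_J\le0$. Indeed, take a copy of $H[C]$ through $b$, and add another copy of $H[C]$ or an embedding of $H[\cl(u)]$ with $u\mapsto b$. By the definition of closure, this does not increase $v_J-\alpha e_J$. The expected number of such $J$ is $(\log n)^{O(1)}$, and Harris' inequality gives (c).
\end{proof}

Apply Lemmas~\ref{most} and~\ref{prep} inside $G_{t_0/2}$, and condition on a successful outcome and on $G_{t_0/2}$. For $t\ge t_0$, each $F\in\cZ(G_t)$ has, after a trivial member is added, a decomposition satisfying (P1)--(P4) with $c=0$.

\begin{claim}\label{allflowers}
W.h.p., for all $t\ge t_0$, these decompositions satisfy the conclusion of Lemma~\ref{flower} for every flower in $G_t$.
\end{claim}
\begin{proof}
Let $L$ be the union of the $O(1)$ layers of that lemma. Since $q\ll t_0$, we can write $G_t=G_t^-\cup L$ for $t\ge t_0$, where $(G_t^-)$ is an increasing process with independent edges that contains $G_{t_0/2}$ and is independent of $L$. Given $(G_t)_{t\ge t_0}$, each edge of $G_{t_0}$ lies in $G_{t_0}^-$ independently with probability at least $1/2$, and later edges arrive in both processes at the same time.

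Fix a usable root and its image. Let $\mathcal B$ be the event that the claim fails for some flower with these data. A flower and the bases making its vertices rich have $O(m)$ edges. So, given $\mathcal B$, with probability at least $2^{-O(m)}=n^{-o(1)}$ the offending flower is also a flower in $G_t^-$. But Lemma~\ref{flower}, applied to the first $G_t^-$ containing a flower with these data, shows that this combination of events has probability $n^{-\omega(1)}$. Hence $\pr(\mathcal B)=n^{-\omega(1)}$.
\end{proof}

From now on \emph{weak} means $\ell$-weak in $G_\tau$. If $H$ is Eulerian we add a cut to $F$ to make all $c_x$ zero. The two claims show that $G_t\in\cT_H$ for $t\ge t_1$. For $t\in[\tau,t_1]$ they show that each $F\in\cZ(G_t)$ is, up to a trivial member, of the form $F'+\sum c_x\nabla(x)$, where
\begin{gather}
c_y=1\ \Longrightarrow\ y\text{ is weak};\qquad xy\in F'\ \Longrightarrow\ (x,y)\text{ or }y\text{ is weak};\label{support}\\
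[\vp]=0\text{ for every embedding $\vp$ of $H[A]$ in $G_t$ with $A$ closed.}\label{closed}
\end{gather}

\subsection{Case II: general position}
Let $\Gamma_j$ be the set of edges of $G_{t_1}$ that are $j$-fragile in $G_\tau$. A vertex is \emph{heavy} if it is weak or has degree more than $2N$ in $\Gamma_{2\ell}$. An edge is \emph{light} if it is in $\Gamma_\ell$ and has no heavy end. For $z$ outside the core, call a vertex $y$ \emph{$z$-marked} if one of the following holds.
\begin{itemize}
\item[(M1)] $y$ is heavy or in the core.
\item[(M2)] $y$ lies in a light edge.
\item[(M3)] There is an edge $xy\in G_{t_1}$ with $(x,y)$ weak, $x$ as in (M1), and $z\notin\hull(x)$.
\end{itemize}
The edge in (M2) or (M3) is a \emph{witness} for $y$. No witness is needed under (M1).

\begin{lemma}\label{position}
W.h.p.\ there is no embedding $\vp$ of a graph $H[\cl(A)]$ in $G_{t_1}$, with a vertex $z\in\vp(\cl(A)\sm A)$ outside the core, such that all vertices of $\vp(A)+z$ are $z$-marked by a set of witnesses containing at most one edge at $z$.
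\end{lemma}
\begin{proof}
Suppose there is such a configuration, with $z=\vp(w)$, and that the likely events established so far hold. Let $I$ be the set of edges of the embedding at $z$, other than the witness if there is one. We will show that $\bG-I$ determines a short list containing $\vp(A)+z$.

\emph{Deleting $I$ has little effect.} Let $j\le2\ell$. We claim that a pair that is $j$-fragile in $G_\tau-I$ is $(j+\ell)$-fragile in $G_\tau$. The same is true for $j$-weak vertices, and for $j$-weak pairs $(x,y)$ with $z\notin\hull(x)$.

Let $D$ be the relevant set of at most $j$ edges. If edges at $z$ may be deleted, we simply add $I$ to $D$. Otherwise $z$ is not in the demand, and every copy of $H$ meeting the demand in $G_\tau-D$ uses $z$. In such a copy $z$ lies in the image of the closure of the root, since otherwise Lemma~\ref{generic}(b) would give another copy avoiding $z$ and $D$. Repeatedly choose such a copy and delete all its edges that may be deleted. If this continued for more than a suitable constant number of steps, Lemma~\ref{overlap} would put $z$ in the core or, for an ordered pair, in $\hull(x)$. So $O(1)$ further deletions make the demand unmet, as claimed.

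\emph{The list.} For an arbitrary process up to time $t_1$, define a list of vertices as follows; ``edge'' refers to its final graph. At the first time that its $2\ell$-fragile edges and $\ell$-weak vertices can be covered by $N$ vertices, take a canonical such cover. Add the core, and call the result $Y'$. The list is empty if there is no such time or the core has more than $N$ vertices. Otherwise it consists of $Y'$ and, for each $x\in Y'$:
\begin{itemize}
\item the other ends of the $\ell$-fragile edges at $x$, at the first time (if any) that there are at most $2N$ of them;
\item the neighbors $y$ with $(x,y)$ $\ell$-weak, at the first time (if any) that there are at most $N$ of them.
\end{itemize}
The list has $O(N^2)$ members.

Consider the list of $\bG-I$, whose core is that of $\bG$. By the previous step and \eqref{inY}, the cover is chosen no later than $\tau=\tau(\bG)$. So it contains every heavy vertex. A light witness survives in $\bG-I$, so has an end $x\in Y'$. At time $\tau$ this $x$ lies in at most $2N$ edges that are $\ell$-fragile for $\bG-I$, because $x$ is not heavy. So both ends are listed. In (M3) we have $x\in Y'$, and at time $\tau$ all neighbors $y'$ with $(x,y')$ $\ell$-weak for $\bG-I$ lie in $Y$. So $y$ is listed. Thus the list contains $\vp(A)+z$.

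\emph{Counting.} Let $d$ be the degree of $w$ in $H[\cl(A)]$. Given $\bG-I$, there are $n^{o(1)}$ choices for $A$, $w$, $\vp|_A$ and $z$. The bound of Lemma~\ref{generic}(c) is inherited by $\bG-I$, and $\delta(\cl(A)-w)-\bd(A)=\alpha d-1$. So there are at most $n^{\alpha d-1+o(1)}$ choices for $\vp$ and $I$. Since $|I|\ge d-1$, \eqref{plant} bounds the probability of our supposition by
\[
n^{\alpha d-1+o(1)}t_1^{d-1}=n^{\alpha-1+o(1)}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in Case II]
By \eqref{LQR} it is enough to show that, for $t\in[\tau,t_1]$, each $F$ satisfying \eqref{support} and \eqref{closed} is a sum of members of $\cZ(G_t)$ contained in stars.

Call a vertex $y$ \emph{special} if it is outside the core and is heavy, or lies in a light edge, or has a core neighbor $b$ in $G_{t_1}$ with $(b,y)$ weak. By Claim~\ref{facts}(c), a special $z$ is $z$-marked. So Lemma~\ref{position} with $|A|=1$ gives
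\begin{equation}\label{nohull}
z\notin\hull(x)\quad\text{if $z$ is special and $x\ne z$ is heavy or in the core.}
\end{equation}
In particular, all special vertices are $z$-marked for each special $z$.

Call a vertex \emph{ordinary} if it is neither special nor in the core. By \eqref{support} and Claim~\ref{facts}(c), every edge of $F'$ has a special end. Moreover, if $xy\in F'$ and $y$ is ordinary, then $x$ is heavy and $(x,y)$ is weak. For special $x$, let $F_x$ be the sum of $c_x\nabla(x)$ and the edges of $F'$ joining $x$ to nonspecial vertices. Then $F$ is the sum of the $F_x$ and of the edges of $F'$ with two special ends. We show that each of these summands is in $\cZ(G_t)$.

Let $K=\vp(H)$ be a copy of $H$ in $G_t$. Let $B$ be either a single special vertex of $K$, or an edge of $F'\cap K$ with special ends. Define $A$ by letting $\vp(A)$ consist of $B$, the core vertices of $K$, and the ordinary vertices of $K$ with an $F'$-neighbor in $B$.

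Suppose $\vp(\cl(A))$ contains a special $z\notin B$. All vertices of $\vp(A)+z$ are $z$-marked, the ordinary ones by (M3) and \eqref{nohull}, with witnesses not at $z$. At most one vertex of $B$ needs a witness other than $B$ itself, since an edge $B$ is light or has a heavy end. If that witness meets $z$, it is a light edge and serves for $z$ too. This contradicts Lemma~\ref{position}.

So the special vertices of $\vp(\cl(A))$ are those of $B$, and \eqref{closed} for $\cl(A)$ reads
\[
\sum_{x\in B}F_x(K)+F'(K[B])=0 .
\]
Taking $|B|=1$ shows that each $F_x$ is in $\cZ(G_t)$. Taking $|B|=2$ then shows that an edge of $F'$ with special ends lies in no copy of $H$, so it too is in $\cZ(G_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bal}]
Here $\alpha=1/d_2(H)<1$, and $\delta(B)\ge2-\alpha>1$ whenever $|B|\ge2$. So $C=\0$, single vertices are closed, and we are in Case II. The core is empty, $\hull(x)=\{x\}$, and by Lemma~\ref{generic}(b) no vertex is $\ell$-weak in $G_{t_-}$.

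As $\delta(V(H))=2-\alpha$, the first edge to arrive is w.h.p.\ unmet at time $t_-$. So a nonempty $G_t\in\cQ_H$ has $t\ge\tau$, and we may assume $t\le t_1$. Let $F$ be as in \eqref{support} and \eqref{closed}. Then $F=F'$, and both orderings of each of its edges are weak.

Suppose $xy\in F$. Take a copy $\vp(H)$ through $xy$, and let $A=\vp^{-1}(\{x,y\})$. By \eqref{closed}, $\vp(H[\cl(A)])$ contains another edge $zz'$ of $F$, with $z\notin\{x,y\}$. If $ab\in F$ and $a\ne z$, then $b$ is $z$-marked with witness at most $ab$: either $b$ is heavy, or $a$ is heavy, or $ab$ is light. So $x,y,z$ are $z$-marked using only $xy$ and $zz'$, contrary to Lemma~\ref{position}. Thus $F=\0$.
\end{proof}

\section{Proof of Theorem~\ref{ex}}\label{Sex}

The parameters of Section~\ref{Smain} play no role here. Fix an integer $s\ge\max\{2,k/2\}$, let $b=8s+2$, and let \emph{clique} mean a copy of $K_b$. The graph $H$ consists of three disjoint cliques and three further vertices $u,v,w$. We join $u$ to $2s$ vertices of the first clique, $v$ to $2s$ vertices of the second, $w$ to two vertices of the third, and $u$ to $v$. Note that $u$ has odd degree.

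Let $M=\binom nbp^{\binom b2}$, and choose $p$ so that
\[
\mu:=M\cdot\pr(\mathrm{Bin}(b,p)\ge2s)=\log n+\tfrac12\log\log n .
\]
Then $p=n^{-a+o(1)}$ with $a=b/(\binom b2+2s)<2/(b-1)$, and $M=n^{2sa+o(1)}\le n^{1/2-\Omega(1)}$. Since $j-a\binom j2\ge1$ for $1\le j<b$, the expected number of intersecting pairs of distinct cliques in $G=G_{n,p}$ is $o(1)$. So w.h.p.\ the cliques are disjoint and their number is within $M^{2/3}$ of $M$. If so, then every graph $G-x$ or $G-x-y$ is \emph{typical}, meaning that its cliques are disjoint and number $M\pm2M^{2/3}$.

Say $x$ \emph{sees} a clique if $x$ lies outside it and has at least $2s$ neighbors in it. Call $x$ \emph{poor} if it sees fewer than $10s$ cliques. Given a typical $G-x$, the number of cliques seen by $x$ is binomial with mean $\mu+o(1)$. Given a typical $G-x-y$, the numbers of its cliques seen by $x$ and $y$ are independent binomials of this kind. As $e^{-\mu}=1/(n\sqrt{\log n})$, w.h.p.\ the following hold.
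\begin{itemize}
\item[(i)] Every vertex sees a clique.
\item[(ii)] There are $(\log n)^{O(1)}$ poor vertices, no two are adjacent, and none lies in a clique.
\item[(iii)] Some vertex sees exactly one clique and has exactly $2s$ neighbors in it.
\end{itemize}
Here (i) and (ii) are first moment bounds, using Harris' inequality given $G-x$ for the last part of (ii). For (iii), count such vertices $x$ with $G-x$ typical. The count has mean $(1+o(1))n\mu e^{-\mu}\sim\sqrt{\log n}$ and second factorial moment at most $(1+o(1))(n\mu e^{-\mu})^2$, so Chebyshev's inequality applies.

Let $x$ be as in (iii), and consider its $2s$ edges to the clique it sees. Since $x$ is in no clique, it can appear in a copy of $H$ only as $u$, $v$ or $w$. In the first two cases the copy contains all $2s$ edges, and in the third it contains two or none. So these edges form an obstruction, and $G\notin\cT_H$.

A \emph{gadget} at a vertex $x$ is a clique seen by $x$, together with $2s$ edges from $x$ to it. Let $y$ be a neighbor of $x$ that is outside this clique and is not poor; by (ii) there are many. Then the gadget and $xy$ extend to a copy of $H$ with $(u,v)\mapsto(x,y)$, and the further vertices can be chosen outside any given set of at most $4s$ vertices. In particular $G\in\cR_H$.

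Call an edge \emph{exceptional} if it joins a vertex to the only clique that vertex sees. Exceptional edges lie in gadgets, and by (i) and (ii) every other edge can serve as $xy$ above. So $G\in\cQ_H$.

Finally, let $F\in\cZ(G)$ with $|F|<2s$. Extending a gadget while avoiding the vertices of $F$ shows that $F$ meets every gadget evenly. Extending a gadget and an edge $xy$ in the same way then shows that all edges of $F$ are exceptional. Two exceptional edges at a poor vertex, with their clique, form a copy of the component of $H$ containing $w$. This too can be completed to a copy of $H$ avoiding the other edges of $F$. So $F$ contains all or none of the at least $2s$ exceptional edges at each poor vertex, and therefore $F=\0$.\qed

\end{document}
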